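\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=blue!50!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{mainresult}{Main Result}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\rs}{Ruzsa--Szemer\'edi}
\newcommand{\ALG}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\val}{\mathrm{value}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\agree}{\mathrm{agree}}

\title{A Short Proof of the Two-Pass Lower Bound\\ for Semi-Streaming Maximum Matching}
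\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi (SODA 2022) proved a lower bound for two-pass semi-streaming algorithms for
maximum matching, whose strength depends on the unknown density of \rs{} graphs. We give
a short, self-contained proof of his theorem, in the stronger unconditional form due to
Konrad and Naidu (SODA 2024):
\begin{itemize}
\item For every constant $\eps>0$, finding an $(8/9+\eps)$-approximate maximum matching
of a bipartite graph in two passes takes $n^{1+\Omega(1/(\log\log n)^2)}$ bits of memory.
\end{itemize}
Earlier proofs are information-theoretic. Ours reruns the algorithm on several inputs that
it cannot tell apart in its first pass, and applies a union bound twice.
\end{abstract}

\section{Introduction}

A semi-streaming algorithm~\cite{FKMSZ05} reads the edges of an $n$-vertex graph in an
adversarial order, a small number of times, with $n\cdot\mathrm{polylog}(n)$ bits of memory.
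This paper is about algorithms that read the edges twice and then output a large matching.

The first lower bound for approximation in this setting that could reach a constant factor
is due to Assadi~\cite{Assadi22}. Let $\RS(n)$ be the largest number of linear-size induced
matchings into which the edges of an $n$-vertex graph can be partitioned; such graphs are
called \emph{\rs{} (RS) graphs}. Assadi showed that the approximation ratio cannot be better
than
\[
1-\Omega\Big(\frac{\log \RS(n)}{\log n}\Big),
\]
which is about $0.98$ under the most favorable hypothesis on RS graphs. Konrad and
Naidu~\cite{KN24} removed the dependence on $\RS(n)$ and improved the ratio to $8/9$. Liu,
Naidu, Nguyen and Sundaresan~\cite{LNNS26} recently gave two further proofs, which extend to
any constant number of passes.

\subsection{Our Contribution}

We give an elementary proof of the following result.

\begin{mdframed}[backgroundcolor=black!8,hidealllines=true]
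\begin{mainresult}[Corollaries~\ref{cor:main} and~\ref{cor:assadi}]
For every constant $\eps>0$, a two-pass streaming algorithm that outputs an
$(8/9+\eps)$-approximate maximum matching of a bipartite graph with probability at least
$2/3$ needs $n^{1+\Omega(1/(\log\log n)^2)}$ bits of memory. In particular, the main result
of~\cite{Assadi22} holds, for every value of its parameters.
\end{mainresult}
\end{mdframed}

The bound and the hard distribution are those of~\cite{KN24}. Our contribution is the
analysis in Sections~\ref{sec:setup}--\ref{sec:conclude}, which to our knowledge is new. Its
only probabilistic tool is the union bound in Fact~\ref{fact:max}. We also construct the RS
graphs that we need, so no step of the proof relies on a cited result.

\subsection{Our Techniques and Comparison with Prior Work}

\paragraph{$(i)$ The one-pass instance of~\cite{GKK12}.}
The stream starts with a random subgraph of an RS graph. It ends with a \emph{selector}: a
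set of pendant edges that forces every large matching to use one particular induced matching.
A one-pass algorithm sees the selector too late. A two-pass algorithm solves this instance
easily, so a two-pass lower bound must hide the selector from the first pass.

\paragraph{$(ii)$ The XOR gadgets of~\cite{Assadi22}.}
Assadi hides the selector in the parities of alternating paths through two more RS graphs. He
analyzes the resulting communication game with a direct-sum argument, a decomposition into
near-uniform distributions, hybrid arguments and the KKL inequality. We bypass this game.

\paragraph{$(iii)$ The two-level instance of~\cite{KN24,LNNS26}.}
Konrad and Naidu put an independent small one-pass instance on every edge of an outer RS
graph. The stream consists of the random subgraphs $A$, then the inner selectors $B$, and then
an outer selector $C$. Their analysis is a reduction to the information trade-off for the
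Index problem~\cite{JRS09}. The first proof of~\cite{LNNS26} uses the round elimination
of~\cite{AKNS24}, with direct-sum and message compression arguments. The second defines a
multi-party game, bounds by induction the information that a transcript reveals at each level,
and then reduces the game to matching.

\subsubsection*{Our Approach}

We use instance $(iii)$ and argue directly about the memory states of the algorithm. Run the
algorithm once. Then rerun it $k$ times, keeping $A$ and $C$, but replacing $B$ by random
selectors that lead to the same memory state in the first pass. All these runs are in the same
state when $A$ goes by for the last time. If the memory has $s$ bits, then:
\begin{itemize}
\item The $k$ runs have to find almost disjoint sets of edges of $A$. The reason is that the
inner selectors have many more than $s$ coordinates, so two random choices that lead to the
same state differ almost everywhere (Lemma~\ref{lem:first}).
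\item Together they find only $O(s+k)$ edges of $A$. The reason is that these edges are
described by three memory states and the list of successful runs (Lemma~\ref{lem:second}).
\end{itemize}
Each run finds $\Omega(n)$ edges on average, so $s=\Omega(kn)$. We can take $k$ proportional
to the number of induced matchings in the inner RS graph, which is super-polylogarithmic.

The ingredients have familiar relatives. Swapping $B$ is the rectangle property of
communication protocols, and rerunning an algorithm from a saved state is the rewinding
technique of cryptography (e.g.,~\cite{PS00}). Lemma~\ref{lem:second} is a counting argument in
the spirit of~\cite{GKK12}; compare also the lossy compression bound of~\cite{AJX26a}.

\subsection{Recent Related Work}

Assadi and Sundaresan~\cite{AS23} proved a conditional $\Omega(\log(1/\eps))$-pass lower bound
for $(1-\eps)$-approximation, even of the matching size. For algorithms that output the
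matching, \cite{LNNS26} make this unconditional by ruling out every constant ratio above
$1-3^{-p}$ in $p$ passes. For one pass, Assadi, Jiang and Xiang~\cite{AJX26b} showed that the
greedy ratio $1/2$ is optimal. We do not address size estimation or more than two passes.

\section{Preliminaries}

\paragraph{Notation.}
We write $[t]=\{1,\ldots,t\}$, and logarithms are in base $2$. All graphs are bipartite with
two sides of equal size. We use the following standard form of the union bound.

\begin{fact}\label{fact:max}
Let $Z_1,\ldots,Z_m$ be random variables, not necessarily independent, with
$\E[2^{Z_i}]\le 2^{z}$ for all $i$. Then $\E[\max_i Z_i]\le z+\log m$.
\end{fact}
\begin{proof}
By convexity, $2^{\E[\max_i Z_i]}\le \E[\max_i 2^{Z_i}]\le\sum_i\E[2^{Z_i}]\le m2^z$.
\end{proof}

\subsection{Streaming Algorithms}

A deterministic algorithm with \emph{space} $s$ has at most $2^s$ states. It updates its
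state, by arbitrary rules, after each edge and after each pass. Its output is a function of
its final state. A randomized algorithm is a distribution over deterministic
ones.\footnote{This covers algorithms that toss coins while running: sample the coins for all
steps in advance, and keep an $O(\log n)$-bit step counter in the state.} It is a
\emph{$\rho$-approximation} if on every stream, with probability at least $2/3$, it outputs a
matching of the input graph of at least $\rho$ times the maximum size. When it fails, it may
output anything, including edges that are not in the graph.

\subsection{Bipartite \rs{} Graphs}

\begin{definition}
A bipartite graph is an \textbf{$(r,t)$-RS graph} if its edge set is a disjoint union of
matchings $M_1,\ldots,M_t$ of size $r$, each of which is \emph{induced}: no edge outside $M_j$
joins two vertices matched by $M_j$.
\end{definition}

The next construction is that of~\cite{FLNRRS02,GKK12}. We carry it out on a torus, where
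there is no boundary to treat.

\begin{proposition}\label{prop:rs}
Let $c\ge2$ be an integer and $m=4^c$. For every positive multiple $w$ of $c$, there is an
$(r,t)$-RS graph with $N=(2w)^{mw}$ vertices on each side, $r=(1-1/c)N/2$ and $t=2^w$.
\end{proposition}
\begin{proof}
A word in $[m]^w$ agrees in at least $w/c$ positions with at most
$2^w m^{w-w/c}=m^w/2^w$ words. So we can greedily pick $2^w$ words, any two of which agree in
fewer than $w/c$ positions. Replacing each letter by a unit vector in $\{0,1\}^m$ gives a set
$V\subseteq\{0,1\}^{mw}$ of size $2^w$ with $\langle v,v\rangle=w$ and
$0\le\langle u,v\rangle<w/c$ for distinct $u,v\in V$.

Let both sides be $\mathbb{Z}_{2w}^{mw}$. For $v\in V$, let
$\theta_v(x)\in\{0,\ldots,2w-1\}$ be $\langle x,v\rangle \bmod 2w$, and put
\[
M_v=\{(x,x+v) : \theta_v(x)<w-w/c\}.
\]
These matchings are disjoint. Each has size $r$, because $\theta_v$ takes all values equally
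often. The right endpoints of $M_v$ have $\theta_v\ge w$. But if $x$ is a left endpoint of
$M_v$ and $u\in V\setminus\{v\}$, then $\theta_v(x+u)<w$. Hence $M_v$ is induced.
\end{proof}

\section{The Hard Distribution}\label{sec:dist}

We now describe the distribution of~\cite{KN24}, in the product form used in~\cite{LNNS26},
and show that a good approximation has to find many edges of a certain hidden matching.

\subsection{Selectors}

Take an $(r,t)$-RS graph with edge set $E$ and $N$ vertices on each side. Add $N-r$ new
vertices to each side, and identify each enlarged side with $[b]$, where $b=2N-r$. For
$j\in[t]$, let $K_j$ be the set of old vertices, on both sides, that $M_j$ does not match. The
\textbf{selector} $S_j$ is a fixed matching that joins each vertex of $K_j$ to a new vertex on
the opposite side. Counting vertices and using that $M_j$ is induced, we get:

\begin{observation}\label{obs:selector}
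The set $M_j\cup S_j$ is a perfect matching. The set $K_j$ has $b-r$ vertices and covers every
edge of $(E\setminus M_j)\cup S_j$.
\end{observation}

\subsection{The Two-Level Instance}

Fix $\delta\in(0,1/3)$ and two RS graphs with selectors. The \emph{inner} graph has the data
$r,t,b,E,M_j,S_j,K_j$, and the \emph{outer} graph has the data $r',t',b',E',M'_i,S'_i,K'_i$. Put
\[
n=bb' \qquad\text{and}\qquad h=rr'.
\]
Each side of our graph is $[b']\times[b]$. For $f=(u,v)\in[b']\times[b']$ and
$F\subseteq[b]\times[b]$, the \emph{copy of $F$ on $f$} is the edge set
$f\otimes F=\{((u,x),(v,y)):(x,y)\in F\}$. Let $D=\{(x,x):x\in[b]\}$.

\begin{definition}[Hard distribution]
Sample $A$, $J$ and $I$ independently as follows.
\begin{enumerate}
\item The set $A$ contains each edge of $\bigcup_{f\in E'}f\otimes E$ independently with
probability $1-\delta$.
\item The vector $J=(J_f)_{f\in E'}$ is uniform in $[t]^{E'}$. Let
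$B(J)=\bigcup_{f\in E'}f\otimes S_{J_f}$.
\item The index $I$ is uniform in $[t']$. Let $C(I)=\bigcup_{f\in S'_I}f\otimes D$.
\end{enumerate}
The stream lists $A$, then $B(J)$, then $C(I)$, each in lexicographic order. Let $G$ be the
resulting graph. The \textbf{hidden matching} is
\[
H=H(J,I)=\bigcup_{f\in M'_I}f\otimes M_{J_f}.
\]
\end{definition}

The sets $A$, $B(J)$ and $C(I)$ are disjoint. The hidden matching has $h$ edges, and those that
appear in $G$ are exactly the ones in $A$.

\begin{lemma}\label{lem:structure}
The graph $G$ has a matching of size $n-|H\setminus A|$. Every matching of $G$ has at most
$n-h$ edges outside $H$.
\end{lemma}
\begin{proof}
We use Observation~\ref{obs:selector} at both levels. Put a copy of $D$ on each $f\in S'_I$, and
a copy of $M_{J_f}\cup S_{J_f}$ on each $f\in M'_I$. This is a perfect matching contained in
$H\cup B(J)\cup C(I)$, which proves the first claim.

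For the second claim, take all vertices whose outer coordinate is in $K'_I$. They cover
$C(I)$, and all edges of $G$ that lie on some $f\in E'\setminus M'_I$. For each $f\in M'_I$, add
the copy of $K_{J_f}$ on the two ends of $f$. It covers all edges of $G\setminus H$ that lie on
$f$. So $G\setminus H$ has a vertex cover of size $b(b'-r')+r'(b-r)=n-h$.
\end{proof}

\subsection{The Hidden Matching and Approximation}

\begin{definition}
For a deterministic algorithm $\ALG$, let $O(A,J,I)$ be the set of edges of $H(J,I)$ that
$\ALG$ outputs, provided that all of them are in $A$. Otherwise let $O(A,J,I)=\emptyset$. The
\textbf{value} of $\ALG$ is $\val(\ALG)=\E|O(A,J,I)|$.
\end{definition}

\begin{lemma}\label{lem:value}
Let $\rho=1-(1-3\delta)h/n$. If there is a two-pass $\rho$-approximation with space $s$, then
there is a deterministic two-pass algorithm with space $s$ and value at least $\delta h$.
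\end{lemma}
\begin{proof}
By Lemma~\ref{lem:structure}, whenever the algorithm succeeds we have
\[
|O(A,J,I)|\ \ge\ \rho\,(n-|H\setminus A|)-(n-h)\ \ge\ 3\delta h-|H\setminus A|.
\]
Since $\E|H\setminus A|=\delta h$, the expectation of $|O(A,J,I)|$ over the input and the
coins is at least $\frac23\cdot3\delta h-\delta h=\delta h$. Fix the best coins.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

The main step is the following theorem about the distribution of Section~\ref{sec:dist}.

\begin{theorem}\label{thm:main}
Suppose that $t'\ge rt^2$ and $r,t\ge 8/\delta^2$. Then every deterministic two-pass algorithm
with value at least $\delta h$ has space $s\ge\delta^3 th/96$.
\end{theorem}

We first derive the Main Result from it.

\begin{corollary}\label{cor:main}
Fix $\eps>0$. For all large $n$, every two-pass $(8/9+\eps)$-approximation for bipartite graphs
with $n$ vertices on each side has space $n^{1+\Omega(1/(\log\log n)^2)}$. In particular, it is
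not a semi-streaming algorithm.
\end{corollary}
\begin{proof}
Take both RS graphs from Proposition~\ref{prop:rs}, with the same $c$. Then
$r/b=r'/b'=\frac{c-1}{3c+1}$. Fix the constants $c$ and $\delta$ so that
$(1-3\delta)(\frac{c-1}{3c+1})^2\ge 1/9-\eps$; then Lemma~\ref{lem:value} applies to the
algorithm. Let the inner graph have a large parameter $w$. Let the parameter $w'$ of the outer
graph be the least multiple of $c$ with $2^{w'}\ge rt^2$. Then $w'=\Theta(w\log w)$, so the
instance has $n_w$ vertices on each side, where $\log n_w=\Theta(w\log^2 w)$.

Given $n$, take the largest $w$ with $n_w\le n$. Replace the outer graph by
$\lfloor n/n_w\rfloor$ disjoint copies of itself, which changes neither $t'$ nor $r'/b'$, and pad
the instance with isolated vertices. Now $h=\Omega(n)$ and $\log n=\Theta(w\log^2w)$. Hence
$t=2^w=n^{\Omega(1/(\log\log n)^2)}$, and Theorem~\ref{thm:main} gives $s=\Omega(tn)$.
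\end{proof}

\begin{corollary}[{Main result of~\cite{Assadi22}}]\label{cor:assadi}
Suppose that for infinitely many $N$ there is an $(\alpha N,N^\beta)$-RS graph with $N$ vertices
on each side, where $\alpha,\beta>0$ may depend on $N$. Then no two-pass semi-streaming algorithm
for maximum bipartite matching with success probability $2/3$ has approximation ratio better than
\[
1-\frac{\alpha}{\frac{16}{\alpha\beta}-\frac{8}{\beta}+2-\alpha}\cdot(1-o(1)).
\]
Nor does any such algorithm have ratio better than $1-\frac1{20}\cdot\frac{\log\RS(n)}{\log n}$.
\end{corollary}
\begin{proof}
The RS graph has at most $N^2$ edges, so $\beta\le2$. It has at least two induced matchings, and
$K_1$ covers $M_2$. So $\alpha N\le 2(N-\alpha N)$, that is, $\alpha\le2/3$. The fraction in the
display is therefore
\[
\frac{\alpha^2\beta}{(2-\alpha)(8+\alpha\beta)}\le\frac{\alpha^2\beta}{8(2-\alpha)}\le\frac1{12}.
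\]
Also $\RS(n)\le n^2$. So both ratios are at least $0.9$ for large $n$, and
Corollary~\ref{cor:main} rules out $0.9$.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:main}.

\subsection{Setup and Notation}\label{sec:setup}

Fix a deterministic two-pass algorithm $\ALG$ with space $s$, and let
$k=\lfloor\delta t/4\rfloor\ge\delta t/8$. We name three states in the run of $\ALG$ on $(A,J,I)$:
\begin{itemize}
\item $\sigma_1$, the state after $A$ in the first pass. It is a function of $A$.
\item $\sigma_2$, the state after $B(J)$ in the first pass. It is a function of $(\sigma_1,J)$.
\item $\sigma_3$, the state after $A$ in the second pass. It is a function of $(\sigma_2,I,A)$.
\end{itemize}
The output is a function of $(\sigma_3,J,I)$, which we write as $\out(\sigma_3,J,I)$.

For states $x$ and $y$, let $\cJ(x,y)$ be the set of vectors $Y\in[t]^{E'}$ such that reading
$B(Y)$ in the first pass takes $\ALG$ from $x$ to $y$. Below, $(x,y)$ ranges over the pairs for
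which this set is nonempty. Independently of $(A,J,I)$, draw a \emph{table} $T$ that holds, for
every $(x,y)$, independent uniform elements $T^1(x,y),\ldots,T^k(x,y)$ of $\cJ(x,y)$. For
$p\in[k]$, define
\[
J^p=T^p(\sigma_1,\sigma_2),\qquad H^p=H(J^p,I),\qquad O^p=O(A,J^p,I).
\]
We call the run of $\ALG$ on $(A,J^p,I)$ the $p$-th \emph{rerun}.

\begin{observation}\label{obs:rerun}
The reruns have the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item Every rerun passes through the same three states $\sigma_1,\sigma_2,\sigma_3$.
\item The triple $(A,J^p,I)$ is distributed as $(A,J,I)$. Hence $\E|O^p|=\val(\ALG)$.
\item For $p\ne q$, the pair $(J^p,J^q)$ is distributed as $(J,J^1)$ and is independent of $I$.
\end{enumerate}
\end{observation}
\begin{proof}
Part $(i)$ holds because $J^p\in\cJ(\sigma_1,\sigma_2)$, while $A$ and $I$ are unchanged.

Given $A$ and $I$, the vector $J$ is uniform, and the event $\sigma_2=y$ says exactly that
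$J\in\cJ(\sigma_1,y)$. So given $(A,I,\sigma_2)$, the vectors $J,J^1,\ldots,J^k$ are independent
and uniform in $\cJ(\sigma_1,\sigma_2)$. This gives both equalities of distributions. Finally,
$J^p$ and $J^q$ are functions of $(A,J,T)$, which is independent of $I$.
\end{proof}

\subsection{The First Pass}

\begin{lemma}[``Different reruns need different edges'']\label{lem:first}
For $p\neq q$,
\[
\E|H^p\cap H^q|\le \frac{2rs}{t'}+\frac{2h}{t}.
\]
\end{lemma}
\begin{proof}
Let $\agree(\cdot,\cdot)$ count the coordinates in which two vectors are equal. For a fixed
vector $Y$, the variable $\agree(J,Y)$ is binomial with parameters $|E'|=r't'$ and $1/t$. So
\[
\E\big[2^{\agree(J,Y)}\big]=(1+1/t)^{r't'}\le 2^{2r't'/t}.
\]
Once the table is fixed, $J$ is still uniform, and $J^1$ is one of at most $2^{2s}$ fixed vectors
$T^1(x,y)$. By Fact~\ref{fact:max},
\[
\E[\agree(J,J^1)]\le 2s+2r't'/t .
\]
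The matchings $H^p$ and $H^q$ share $r$ edges for each $f\in M'_I$ with $J^p_f=J^q_f$, and no
other edges. Each $f\in E'$ is in $M'_I$ with probability $1/t'$. By
Observation~\ref{obs:rerun}$(iii)$ we get
$\E|H^p\cap H^q|=(r/t')\cdot\E[\agree(J,J^1)]$, and the lemma follows.
\end{proof}

\subsection{The Second Pass}

\begin{lemma}[``All reruns together find few edges'']\label{lem:second}
\[
\E|O^1\cup\cdots\cup O^k|\le\frac{3s+k+1}{\delta}.
\]
\end{lemma}
\begin{proof}
Fix $T$ and $I$; this does not change the distribution of $A$. For states $x,y,z$ and
$P\subseteq[k]$, let
\[
U(x,y,z,P)=\bigcup_{p\in P}\Big(\out\big(z,T^p(x,y),I\big)\cap H\big(T^p(x,y),I\big)\Big).
\]
This is a list of at most $2^{3s+k}$ fixed subsets of $\bigcup_{f\in E'}f\otimes E$. For each $U$
in the list, let $Z_U=\delta|U|$ if $U\subseteq A$, and let $Z_U=0$ otherwise. Then
\[
\E\big[2^{Z_U}\big]\le 1+\big((1-\delta)\,2^{\delta}\big)^{|U|}\le 2 .
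\]
By Observation~\ref{obs:rerun}$(i)$, the set $O^1\cup\cdots\cup O^k$ equals
$U(\sigma_1,\sigma_2,\sigma_3,P)$ for $P=\{p:O^p\ne\emptyset\}$. It is also contained in $A$. Thus
$\delta\,|O^1\cup\cdots\cup O^k|\le\max_U Z_U$, and Fact~\ref{fact:max} bounds the expectation of
this maximum by $1+3s+k$.
\end{proof}

\subsection{Concluding the Proof of Theorem~\ref{thm:main}}\label{sec:conclude}

Suppose that $\val(\ALG)\ge\delta h$. We may assume $s\le th$, as otherwise we are done. Since
$t'\ge rt^2$, the bound in Lemma~\ref{lem:first} is then at most $4h/t$. We have
$O^p\subseteq H^p$, so inclusion--exclusion gives
\[
\sum_{p=1}^k|O^p|\ \le\ |O^1\cup\cdots\cup O^k|+\sum_{p<q}|H^p\cap H^q| .
\]
Take expectations, and use Observation~\ref{obs:rerun}$(ii)$, the two lemmas and
$k\le\delta t/4$:
\[
k\delta h\ \le\ \frac{3s+k+1}{\delta}+\frac{k^2}{2}\cdot\frac{4h}{t}
\ \le\ \frac{3s+k+1}{\delta}+\frac{k\delta h}{2}.
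\]
Hence $3s+k+1\ge k\delta^2h/2$. Since $h\ge 8/\delta^2$, we have $k+1\le 2k\le k\delta^2h/4$.
Therefore $s\ge k\delta^2h/12\ge\delta^3th/96$. \qed

\end{document}
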